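\documentclass[amsmath,amssymb,preprint,eqsecnum]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\par\noindent\emph{Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Partial versus complete breakup of an atomic chain under tension:
the exact threshold and a surface of no return}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the energies at which a tethered $n$-particle chain under constant
tension can break all of its bonds. The results are proved for the full nonlinear
dynamics, for all $n$, all masses and all subcritical forces, and for a class of
bond potentials that includes Morse and Lennard-Jones bonds.

Conservation of energy permits complete breakup as soon as an index 1 saddle can
be crossed. We show that an initially intact chain can nevertheless break up
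completely if and only if its energy exceeds that of the index $n$ saddle. Near
this threshold every such trajectory passes close to the saddle, and the flux
obeys a power law with an explicit exponent. An example shows that, for $k<n$,
the index $k$ saddles need not set a threshold for breaking $k$ bonds.

We also construct an explicit global surface of no return, valid at every energy,
which limits the extent of bond \emph{healing}. Regions of initial conditions in
which different single bonds break are shown to be separated by trapped
trajectories or by an open layer of multiple breakage. For $n=2$ this proves the
boundary structure found numerically by Maugui\`ere, Collins, Ezra and Wiggins
for trajectories that enter the well.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A chain of atoms pulled at one end is the simplest model of mechanically
activated chemistry \cite{Beyer05}. Its rupture has been studied with transition
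state theory and with classical trajectories
\cite{Oliveira94,Bolton95,Sebastian99,Stember07,Ghosh10}. A persistent difficulty
is \emph{bond healing}: a bond stretched past the top of its barrier may contract
again. Recent theories give bond-resolved scission rates in three dimensions
\cite{Zhu26} and barriers for scission and healing at fixed extension
\cite{Ansari26}. These are statistical theories of a single rupture. They do not
say when a given trajectory is committed to rupture, or how many bonds it can
break.

Multiple rupture involves saddles of index greater than one. Normal form theory,
well established for index 1 saddles \cite{Waalkens08}, has been extended to such
saddles in refs \onlinecite{Ezra09,Haller11,Collins11,Nagahata13}. It yields
dividing surfaces and reactivity boundaries in a neighborhood of the equilibrium.

The closest earlier work is that of Maugui\`ere, Collins, Ezra and Wiggins
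\cite{MCEW}. They classified the equilibria of the $n$-particle Morse chain. For
two equal masses and one value of the force, they then propagated trajectories
from a surface near the index 2 saddle. Above the saddle energy they found layers
of double breakage between the two single breakage regions, like those described
by Chesnavich and coworkers in collision-induced dissociation
\cite{Andrews84,Grice87}. Below the saddle energy they found no such layers among
trajectories entering the well, and the exit time appeared to diverge at the
boundaries. They left aside the construction of a global dividing surface.

The absence of double breakage is attributed in ref.\ \onlinecite{MCEW} to
insufficient energy. Conservation of energy alone cannot account for it, however.
The potential is unbounded below, so that once one bond is long the applied force
has done enough work to break all the others. Indeed, ref.\ \onlinecite{MCEW}
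also reports doubly dissociating trajectories below the saddle energy, among
those that move directly away from the well.

In the present work we show that there is a dynamical obstruction, and that it
holds for chains of any length. Our main result, Theorem \ref{main}, is that the
energy of the index $n$ saddle is the exact threshold for complete breakup of an
intact chain. We know of no earlier proof even for $n=2$. The argument compares an
arbitrary trajectory with an action minimizing trajectory launched from the
saddle, and uses no normal form.

The methods have well known antecedents: maximum principles for cooperative
systems \cite{Protter67}, convex functions built from cluster centers of mass in
scattering theory \cite{Graf90}, and the construction of escaping orbits by action
minimization \cite{Maderna20}. The form of our threshold exponent is the one
predicted by the local theory of Wannier \cite{Wannier53}, as extended to several
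fragments by Kuchiev and Ostrovsky \cite{Kuchiev98} and to field-induced saddles
by Eckhardt and Sacha \cite{Eckhardt01}. Our contribution on that point is a proof
for the chain, which must exclude all routes that avoid the saddle.

Section \ref{model} introduces the Hamiltonian. In Sec.\ \ref{structure} we
construct the surface of no return and derive the comparison inequality. Section
\ref{breakage} treats the threshold, the flux just above it, and the boundaries
between fragmentation channels. Section \ref{conclusions} lists what remains open.
Three longer arguments are given in the Appendices.

\section{The chain under tension: Hamiltonian and saddles}
\label{model}

\subsection{Bond potentials and equations of motion}

Particles of masses $m_1,\dots,m_n>0$ have positions $x_1,\dots,x_n$ on a line.
The wall is at $x_0=0$, the bond lengths are $r_i=x_i-x_{i-1}$, and a constant
force $f$ acts on particle $n$. The bonds need not be identical. We make one
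assumption about their potentials.

\begin{quote}
(H) Each $V_i$ is smooth on an interval $(\ell_i,\infty)$, $\ell_i\ge-\infty$. It
tends to $+\infty$ at $\ell_i$ and has a finite limit $V_i(\infty)$. There is a
point to the left of which $V_i''>0$ and to the right of which $V_i''<0$.
\end{quote}

Morse and Lennard-Jones potentials satisfy (H). Under (H), $V_i$ is bounded below,
and the tension $T_i=V_i'$ rises to a positive maximum and then decreases to zero.
Throughout we take
\begin{equation}
0<f<F\equiv\min_i\max_r T_i(r).
\end{equation}
In bond coordinates the Hamiltonian is
\begin{equation}
H=\tfrac12\,p\cdot Gp+\sum_{i=1}^n\left[V_i(r_i)-fr_i\right],
\qquad G=M^{-1},\qquad M_{ij}=\sum_{k\ge\max(i,j)}m_k .
\end{equation}
The entries of $M$ are positive. The matrix $G$ is symmetric and tridiagonal, with
\begin{equation}
G_{jj}=\frac1{m_j}+\frac1{m_{j-1}},\qquad G_{j,j+1}=-\frac1{m_j},\qquad
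G\one=(0,\dots,0,1/m_n)\ge0 .
\label{signs}
\end{equation}
Here $1/m_0=0$ and $\one=(1,\dots,1)$. Inequalities between vectors are meant
componentwise, and $|y|_M^2=y\cdot My$. The letters $c,C$ denote positive
constants that may change from line to line. Along a trajectory the kinetic energy
and each $V_i$ are at most $C(1+|x_n|)$, so solutions exist for all time.

We say that bond $j$ \emph{breaks} if $r_j(t)\to\infty$ as $t\to+\infty$.
\emph{Complete breakup} means that all $n$ bonds break.

\subsection{Equilibria}

The equation $T_i(r)=f$ has two roots $a_i<b_i$. As in ref.\ \onlinecite{MCEW},
there are $2^n$ equilibria, and the index of each is the number of bonds at the
outer root. The single index $n$ saddle has energy
\begin{equation}
E_*=\sum_i\left[V_i(b_i)-fb_i\right].
\end{equation}
We place the origin at this saddle and set
\begin{equation}
\rho_i=r_i-b_i,\qquad z=M\rho,\qquad g_i(s)=f-T_i(b_i+s).
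\end{equation}
Hamilton's equations become
\begin{equation}
\dot z=p,\qquad \ddot z_j=g_j(\rho_j).
\label{eom}
\end{equation}
Up to a mass factor, $z_j$ is the displacement of the center of mass of particles
$j,\dots,n$.

For $f\le\theta\le F$, let $b_i(\theta)$ be the largest root of $T_i=\theta$, and
define the set of stretched configurations
\begin{equation}
Q_\theta=\{r_i\ge b_i(\theta)\ \text{for all } i\}.
\end{equation}
Thus $Q_f=\{\rho\ge0\}$ lies in the interior of $Q_F$. On $Q_F$ every $T_i$ is
positive and every $g_i$ is strictly increasing, with $g_i(0)=0$.

Let $A=\mathrm{diag}(g_i'(0))$, a positive definite matrix. The exponents at the
saddle are $\pm\lambda_k$, where $0<\lambda_1\le\dots\le\lambda_n$ and the
$\lambda_k^2$ are the eigenvalues of $GA$.

\section{Global phase space structure associated with the index $n$ saddle}
\label{structure}

\subsection{A surface of no return and the limits of bond healing}

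Put $w=M\one>0$ and define the reaction coordinate
\begin{equation}
\sigma(\rho)=\max_j\frac{(M\rho)_j}{w_j}.
\end{equation}
This is the largest of $n$ weighted averages of the $\rho_i$. We call
$\W=\{\sigma\le0\}$ the \emph{well}. It contains every \emph{intact}
configuration, by which we mean one with $r_i\le b_i$ for all $i$. The index $n$
saddle is the vertex of the cone $\W$, and all other equilibria lie in its
interior. Along a trajectory we write $\sigma(t)$ for $\sigma(\rho(t))$.

\begin{lemma}
\label{maxp}
If the maximum defining $\sigma(y)$ is attained at $j$, then $y_j\ge\sigma(y)$. If
equality holds, the maximum is also attained at each neighbor of $j$.
\end{lemma}

\begin{proof}
The vector $h=M(y-\sigma(y)\one)$ satisfies $h\le0$ and $h_j=0$. Hence
$y_j-\sigma(y)=(Gh)_j=\sum_{k=j\pm1}G_{jk}h_k$, and both claims follow from
$G_{j,j\pm1}<0$.
\end{proof}

\begin{theorem}
\label{noreturn}
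The following hold at every energy.

(a) The times at which a trajectory lies in $\W$ form an interval. Unless the
trajectory is the index $n$ equilibrium, $\sigma<0$ in the interior of this
interval.

(b) A trajectory starting in $\W$ either stays there and is bounded for $t\ge0$,
or leaves at an exit time $t_e$. In the second case $\sigma$ increases strictly
after $t_e$, and $\sigma(t)\ge ct^2$ for large $t$.
\end{theorem}

We call trajectories of the first kind in (b) \emph{trapped}.

\begin{proof}
For $s\ge0$ put $\kappa(s)=\min_jg_j(s)/w_j$, so that $\kappa(0)=0$ and
$\kappa(1)>0$. Suppose $\sigma(t_0)\ge s$, and let $j$ be a maximizing index. The
smooth function $z_j/w_j$ touches $\sigma$ from below at $t_0$. By Lemma
\ref{maxp} and eq.\ \eqref{eom}, its second derivative there is at least
$\kappa(s)$. Therefore
\begin{equation}
\sigma(t)-\tfrac12\kappa(s)t^2\ \text{ is convex on any interval where }\
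\sigma\ge s .
\label{convex}
\end{equation}
A convex function cannot be positive between two zeros, which gives the first
claim of (a).

Now suppose $\sigma\le0$ near $t_0$ and $\sigma(t_0)=0$. For a maximizing index
$j$, the function $z_j$ has a local maximum at $t_0$, so $p_j=0$ and
$g_j(\rho_j)\le0$. Since $\rho_j\ge0$ by Lemma \ref{maxp}, we get $\rho_j=0$. The
neighbors of $j$ are then maximizing too. Continuing along the chain gives
$z=p=0$, which proves (a).

In $\W$ we have $m_n\sum_i\rho_i=z_n\le0$. At energy $E$ it follows that
\begin{equation}
\tfrac12\,p\cdot Gp+\sum_iV_i(r_i)\le E-E_*+\sum_iV_i(b_i).
\label{compact}
\end{equation}
This bounds $p$ and keeps each $r_i$ away from $\ell_i$. Together with
$\sum_i\rho_i\le0$, it shows that $\{\rho\in\W,\ H\le E\}$ is compact. After an
exit, $\sigma$ is positive and convex with $\sigma(t_e)=0$, so it increases
strictly and without bound. Equation \eqref{convex} with $s=1$ gives the quadratic
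growth.
\end{proof}

Thus $\sigma=0$ is a global dividing surface. Every trajectory from the well that
is not trapped crosses it outward exactly once. A chain that heals, in the sense
of passing from one intact configuration to another, stays in $\W$ throughout.

For the model of ref.\ \onlinecite{MCEW}, with two equal masses,
$V(r)=(1-e^{1-r})^2$ and $f=0.1$, the well is
\begin{equation}
2r_1+r_2\le3b,\qquad r_1+r_2\le2b,\qquad b=3.9415\ldots
\end{equation}
For $E\le E_*$, eq.\ \eqref{compact} gives
$r_i\ge1-\ln\big(1+\sqrt{2V(b)}\big)>0.14$. At these energies every healing
excursion therefore has $r_1<5.85$ and $r_2<7.75$.

\subsection{Trajectories through stretched configurations}

\begin{lemma}
\label{bvp}
Let $f\le\theta\le F$. Any two points of $Q_\theta$ are joined, in any prescribed
time $\tau>0$, by a trajectory that stays in $Q_\theta$. If the points are
distinct, one may prescribe any energy $E>E_*$ in place of the time.
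\end{lemma}

\begin{proof}
Let $\tilde T_i$ equal $T_i$ to the right of $b_i(\theta)$ and equal $\theta$ on
the rest of the real line. Then
\[
U(\rho)=\sum_i\int_0^{\rho_i}\big[f-\tilde T_i(b_i+s)\big]\,ds
\]
is nonnegative and $C^1$, and on $Q_\theta$ the true potential is $E_*-U$. By the
direct method, the action $\int_0^\tau(\frac12|\dot\rho|_M^2+U)\,dt$ has a
minimizer with the given endpoints. It is $C^2$ and satisfies
\[
\ddot\rho=(f-\theta)G\one+G(\theta\one-\tilde T).
\]
The vector $\theta\one-\tilde T$ is nonnegative, and its $j$th entry vanishes when
$r_j<b_j(\theta)$. At such times $\ddot r_j\le0$, by eq.\ \eqref{signs}. A concave
function cannot dip below the common value at its endpoints, so there are no such
times. The minimizer therefore stays in $Q_\theta$ and is a true trajectory.

To prescribe the energy, add $(E-E_*)\tau$ to the action and minimize over $\tau$
as well. The sum is at least $c/\tau+(E-E_*)\tau$, so a minimizing sequence has
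$\tau$ in a compact subset of $(0,\infty)$ and a minimizer exists. Stationarity
under a dilation of time gives
$\int_0^\tau(\frac12|\dot\rho|_M^2-U)\,dt=(E-E_*)\tau$. The integrand is the
constant $H-E_*$, so $H=E$.
\end{proof}

For $r\ge b_j(F)$ define the escape speed of bond $j$,
\begin{equation}
u_j(r)=\sqrt{2G_{jj}\left[V_j(\infty)-V_j(r)\right]} .
\end{equation}
It decreases to zero as $r\to\infty$.

\begin{lemma}
\label{speed}
Consider a trajectory segment in $Q_F$. If $\dot r_j>u_j(r_j)$ at some time, this
holds at all later times, with $\dot r_j$ bounded away from zero. If
$\dot r_j<-u_j(r_j)$ at some time, this holds at all earlier times.
\end{lemma}

\begin{proof}
All tensions are positive in $Q_F$, so eq.\ \eqref{signs} gives
$\ddot r_j\ge-G_{jj}T_j$. The quantity $\dot r_j^2-u_j(r_j)^2$ has derivative
$2\dot r_j(\ddot r_j+G_{jj}T_j)$, and so cannot decrease while $\dot r_j>0$. This
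proves the first claim. The second follows by time reversal.
\end{proof}

\subsection{Comparison with trajectories launched from the saddle}

Let $\rho(t)$ be any trajectory of energy $E$ with $\rho(0)\in\W$, and fix
$\tau>0$. Let $\eta$ be the point of $\{\rho\ge0\}$ nearest to $\rho(\tau)$ in the
norm $|\cdot|_M$. The conditions for this constrained minimum are
\begin{equation}
\nu\equiv M(\eta-\rho(\tau))\ge0,\qquad \nu_j\eta_j=0\ \text{ for all } j .
\label{kkt}
\end{equation}
Lemma \ref{bvp} with $\theta=f$ gives a trajectory $\gamma(t)\ge0$ with
$\gamma(0)=0$ and $\gamma(\tau)=\eta$. Let $d=p(\tau)-M\dot\gamma(\tau)$ be the
difference of the final momenta.

The original trajectory may undergo any number of collisions and healing events.
Nevertheless, each of its centers of mass $z_j$ lags behind that of $\gamma$. To
catch up at time $\tau$ it must arrive with at least as much momentum, and this
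bounds its energy from below.

\begin{proposition}
\label{compare}
Write $u_j=u_j(b_j+\eta_j)$. Then $z(t)\le M\gamma(t)$ on $[0,\tau]$,
$\dot\gamma_j(\tau)\ge-u_j$ for all $j$, and
\begin{equation}
E-E_*\ \ge\ \tfrac12|\dot\gamma(0)|_M^2+\tfrac12\,d\cdot Gd-\sum_ju_j|d_j|
+\sum_j\left[V_j(r_j(\tau))-V_j(b_j+\eta_j)\right].
\label{key}
\end{equation}
\end{proposition}

\begin{proof}
The function $\sigma(\rho(t)-\gamma(t))$ is nonpositive at $t=0$ and, by eq.\
\eqref{kkt}, at $t=\tau$. Suppose it has a positive maximum at an interior time
$t_0$, with maximizing index $j$. Then $z_j-(M\gamma)_j$ also has a maximum at
$t_0$. Lemma \ref{maxp} gives $\rho_j>\gamma_j\ge0$ there, so the second
derivative $g_j(\rho_j)-g_j(\gamma_j)$ is positive. This contradiction shows that
$z\le M\gamma$.

If $\dot\gamma_j(\tau)<-u_j$, Lemma \ref{speed} makes $\gamma_j$ strictly
decreasing on $[0,\tau]$. This is impossible, since
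$\gamma_j(0)=0\le\gamma_j(\tau)$. Hence $\dot\gamma_j(\tau)\ge-u_j$.

If $\eta_j>0$, the nonpositive function $z_j-(M\gamma)_j$ vanishes at $\tau$ by
eq.\ \eqref{kkt}, so $d_j\ge0$. If $\eta_j=0$, then $\dot\gamma_j(\tau)\le0$
because $\gamma_j\ge0$. In both cases
\begin{equation}
d_j\dot\gamma_j(\tau)\ge-u_j|d_j| .
\label{cross}
\end{equation}
The energy of $\gamma$ is $E_\gamma=E_*+\frac12|\dot\gamma(0)|_M^2$. Evaluating
both energies at time $\tau$ gives
\[
E-E_\gamma=d\cdot\dot\gamma(\tau)+\tfrac12\,d\cdot Gd
+\sum_j\left[V_j(r_j(\tau))-V_j(b_j+\eta_j)\right]+f\sum_j(\eta_j-\rho_j(\tau)).
\]
The last term equals $f\nu_n/m_n\ge0$. Inserting eq.\ \eqref{cross} yields eq.\
\eqref{key}.
\end{proof}

\section{Partial versus complete breakup for the $n$-particle chain}
\label{breakage}

\subsection{General considerations}

At any energy above the lowest index 1 saddle, a path of allowed configurations
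leads from the potential minimum to complete breakup. One first stretches the
corresponding bond until the potential is very negative, and then stretches the
others. For identical bonds with barrier height $\Delta$, this path opens at an
energy $(n-1)\Delta$ below $E_*$. The dynamics is more restrictive.

\begin{theorem}
\label{main}
Assume (H) and $0<f<F$, with arbitrary $n$ and arbitrary masses.

(a) Let $E>E_*$. From each configuration in $\W\cap Q_F$, a nonempty relatively
open set of momenta of energy $E$ leads to complete breakup.

(b) Let $E\le E_*$. No trajectory of energy $E$ that visits $\W$ breaks up
completely.
\end{theorem}

The set $\W\cap Q_F$ contains the box of intact configurations
$b_i(F)\le r_i\le b_i$. So an intact chain of energy $E$ can break up completely
if and only if $E>E_*$.

\subsection{Energy above the index $n$ saddle}

\begin{lemma}
\label{arrive}
There is an $L>1$ with the following property. A trajectory that runs within $Q_F$
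from $\W$ to a point $\rho\in[L,L+1]^n$ arrives with $\dot r_j>u_j(r_j)$ for all
$j$. It breaks up completely, as do all sufficiently close trajectories.
\end{lemma}

\begin{proof}
Let $\tau$ be the arrival time and $s$ the last earlier time at which $\sigma=1$.
The right derivative of $\sigma$ at $s$ is nonnegative, and $\sigma(\tau)\le L+1$.
Equation \eqref{convex} then gives $\kappa(1)(\tau-s)^2\le2L$. Also $\rho(s)$ lies
in the compact set $Q_F\cap\{\sigma=1\}$. The mean of each $\dot r_j$ over
$[s,\tau]$ is therefore at least $c(L-C)/\sqrt L$, with constants independent of
$L$ and of the trajectory.

Choose $L$ so that this exceeds every $u_j(b_j(F))$. Then each bond satisfies
$\dot r_j>u_j(r_j)$ at some time in $[s,\tau]$, and hence at $\tau$ by Lemma
\ref{speed}. These are open conditions at an interior point of $Q_F$. While they
hold, all bonds lengthen and the trajectory stays in $Q_F$. By Lemma \ref{speed}
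they hold forever, and every $r_j$ tends to infinity.
\end{proof}

To prove Theorem \ref{main}(a), use Lemma \ref{bvp} with $\theta=F$ to join the
given configuration to $\rho=L\one$ at energy $E$, and apply Lemma \ref{arrive}.

\subsection{Energy at or below the index $n$ saddle}

We now prove Theorem \ref{main}(b). Suppose that $\rho(0)\in\W$ and that
$\rho(\tau)\ge0$ at some $\tau>0$. Then $\eta=\rho(\tau)$ in Proposition
\ref{compare}, and the last sum in eq.\ \eqref{key} vanishes. Since $G$ is
positive definite, completing the square in $d$ gives
\begin{equation}
\tfrac12|\dot\gamma(0)|_M^2\ \le\ E-E_*
+C\sum_j\left[V_j(\infty)-V_j(r_j(\tau))\right],
\label{finite}
\end{equation}
where $C$ depends only on the masses.

If the trajectory breaks up completely, this applies for all large $\tau$, and the
sum tends to zero. The initial velocities $\dot\gamma(0)$ therefore converge along
some sequence $\tau\to\infty$. By continuous dependence on initial data, the
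limiting trajectory $\bar\gamma$ satisfies
\begin{equation}
\bar\gamma(0)=0,\qquad \tfrac12|\dot{\bar\gamma}(0)|_M^2\le E-E_*,\qquad
\bar\gamma(t)\ge0,\qquad z(t)\le M\bar\gamma(t)\quad(t\ge0).
\label{limit}
\end{equation}
In particular $E\ge E_*$. If $E=E_*$, then $\bar\gamma$ is the equilibrium and
$z(t)\le0$ for all $t\ge0$. The trajectory would then be trapped, which is a
contradiction. This completes the proof of Theorem \ref{main}.

It follows that doubly dissociating trajectories below the index 2 saddle, such as
those reported in ref.\ \onlinecite{MCEW}, can never have been in the well.
Equation \eqref{finite} also applies at finite times. For Morse bonds and
$E<E_*$, it bounds the shortest bond of a trajectory from the well by
$C(1+|\ln(E_*-E)|)$ for all $t\ge0$.

\subsection{Behavior near threshold}

We next count the trajectories that break up completely at energies just above
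$E_*$. To exclude those that arrive from outside and only graze the vertex of
$\W$, fix a depth $0<\delta<\min_i[b_i-b_i(F)]$. Consider the trajectories with
$H\le E_*+\epsilon$ that visit $\{\sigma<-\delta\}$ and break up completely. Let
$\mathcal N(\epsilon)$ be their flux, that is, the Liouville volume of the phase
points on them with exit time $t_e\in[0,1)$.

\begin{theorem}
\label{law}
The following hold for all sufficiently small $\epsilon>0$, with constants
independent of $\epsilon$.

(a) Every trajectory from $\W$ with $H\le E_*+\epsilon$ that breaks up completely
satisfies $|\rho(t_e)|+|p(t_e)|\le C\sqrt\epsilon$.

(b) With $\Lambda=\lambda_1+\dots+\lambda_n$,
\begin{equation}
c\,\epsilon^{\Lambda/\lambda_1}\le\mathcal N(\epsilon)\le
C\,\epsilon^{\Lambda/\lambda_1}.
\end{equation}
\end{theorem}

\begin{proof}
For (a), take $t_e=0$. By eq.\ \eqref{limit},
$0\le\sigma(t)\le\sigma(\bar\gamma(t))\le C\sqrt\epsilon$ on $[0,1]$. It therefore
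suffices to show that
\[
|X|\le C\max_{0\le t\le1}|\sigma(t)|
\]
for initial conditions $X=(\rho,p)$ in the compact set
$\{\rho\in\W,\ H\le E_*+1\}$.

If this fails, there is a convergent sequence $X_k\ne0$ along which
$\max|\sigma|/|X_k|\to0$. The limit trajectory has $\sigma\equiv0$ on $[0,1]$, so
$X_k\to0$ by Theorem \ref{noreturn}(a). Divide the trajectories by $|X_k|$. A
subsequence converges to a nonzero solution of $\ddot z=A\rho$ with
$\sigma\equiv0$ on $[0,1]$. The proof of Theorem \ref{noreturn}(a) applies equally
to this linear equation and shows that the solution is zero, a contradiction.

Part (b) is proved in Appendix \ref{applaw}.
\end{proof}

Part (a) justifies a local analysis at the saddle: near threshold, such an
analysis misses no complete breakup from the well. For equal masses and identical
bonds, $\lambda_k\propto\sin[(2k-1)\pi/(4n+2)]$, and so
\begin{equation}
\frac{\Lambda}{\lambda_1}=\frac{\sin^2[n\pi/(4n+2)]}{\sin^2[\pi/(4n+2)]}.
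\end{equation}
This exponent is independent of both the force and the potential. For $n=2$ it
equals $(5+\sqrt5)/2$.

\subsection{Irreversible rupture and the boundaries between channels}

Theorem \ref{noreturn} shows when the chain as a whole can no longer heal. The
next result, proved in Appendix \ref{appspeed}, gives a criterion for an
individual bond.

\begin{proposition}
\label{rupture}
For each $E$ there is a speed $v_E$ with the following property. If a trajectory
of energy $E$ starts in $\W$ and has $\dot r_j>v_E$ at some time $t\ge0$, then
$\dot r_j\ge1$ at all later times.
\end{proposition}

Let $\W_E=\{\rho\in\W,\ H=E\}$, with its relative topology. Extending the notation
of ref.\ \onlinecite{MCEW}, we say that a point of $\W_E$ has type $1_j$ if bond
$j$ breaks and no other bond does.

\begin{theorem}
\label{boundary}
Every point of $\W_E$ is trapped or breaks at least one bond. Moreover:

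(a) For $i\ne j$, a point in the closures of both type $1_i$ and type $1_j$ is
trapped.

(b) For $i\ne j$, a path in $\W_E$ from type $1_i$ to type $1_j$ contains a
trapped point, or an open interval on which at least two bonds break.

(c) For $n=2$ and $E\le E_*$, types $1_1$ and $1_2$ are open sets, and all other
points are trapped. The exit time tends to infinity on approach to any trapped
point other than the index 2 saddle.
\end{theorem}

\begin{proof}
Let $O_j\subset\W_E$ be the set where $\dot r_j>v_E$ at some time $t\ge0$. It is
open, and bond $j$ breaks on it. A trajectory that is not trapped has
$\max_j\rho_j\ge\sigma\ge ct^2$ for large $t$, so some $\dot r_j$ is unbounded
above. Hence $\bigcup_jO_j$ is exactly the set of points that are not trapped.

In (a), membership of $O_k$ would force both $k=i$ and $k=j$.

In (b), a path without trapped points is covered by the open sets $O_i$ and
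$\bigcup_{k\ne i}O_k$, and it meets both. By connectedness they overlap on an
interval of the path.

In (c), $O_1$ and $O_2$ are disjoint by Theorem \ref{main}(b), so $O_j$ is exactly
type $1_j$. A trapped point other than the saddle has $\sigma(t)<0$ for each
$t>0$. For any fixed $t$, nearby points share this property and so have $t_e>t$.
\end{proof}

Parts (a) and (b) are a form of the coating phenomenon of refs
\onlinecite{Andrews84,Grice87}, valid for every $n$. Part (c) proves the trapping
and the divergence of exit times inferred from the computations of ref.\
\onlinecite{MCEW}.

\subsection{Partial breakup below the corresponding saddle}

One might expect from Theorem \ref{main} that breaking $k$ bonds always requires
the energy of an index $k$ saddle. Under (H) this is false for $k<n$.

\begin{proposition}
\label{example}
There is a chain of three equal masses and three identical bonds satisfying (H)
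for which a trajectory from an intact configuration breaks two bonds at an energy
below that of every index 2 saddle.
\end{proposition}

The example is constructed in Appendix \ref{appexample}. It uses the overshoot of
tension in a suddenly unloaded harmonic chain, an effect described by Petrov,
Gruzdkov and Kazarinov \cite{Petrov08}.

\section{Conclusions and perspectives}
\label{conclusions}

The index $n$ saddle controls the dynamics of the chain far outside the range of
any normal form. It is the vertex of a surface of no return that serves at all
energies. Its energy is the exact threshold for complete breakup, and its
exponents fix the order of the flux above that threshold.

Several questions remain. The example of Proposition \ref{example} uses a brittle
potential, and we have not determined the thresholds for breaking $k$ bonds,
$1<k<n$, in a Morse chain. We have confined the trapped trajectories to an
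explicit compact set, but have not identified the invariant objects that they
approach. Finally, the proofs use the sign pattern \eqref{signs}, and so do not
extend directly to chains with bending.

\appendix

\section{Proof of the threshold law}
\label{applaw}

We twice use the following remark. Near the saddle $|\ddot\rho|\le C|\rho|$, so a
bound on $|\rho|$ over a unit time interval gives a bound of the same order on
$|p|$.

\subsection{Upper bound}

The matrix $A^{-1}M$ has positive entries and largest eigenvalue
$\lambda_1^{-2}$. By Perron's theorem there is a vector $\xi>0$ with
$A\xi=\lambda_1^2M\xi$. Near the saddle, $q=\xi\cdot z$ obeys
\begin{equation}
\ddot q=\lambda_1^2q+O(|\rho|^2).
\label{slow}
\end{equation}
Put $h(t)=\sqrt\epsilon\,e^{\lambda_1|t|}$. Suppose that a trajectory has initial
data of size $O(\sqrt\epsilon)$, and that on an interval containing $0$
\begin{equation}
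|\rho|\le C(|q|+h).
\label{cone}
\end{equation}
We claim that there are constants $K$ and $c_0$ such that $|\rho|\le Kh$ on the
part of this interval where $h\le c_0$. As long as $|\rho|\le Kh$ and $Kh$ is
small, variation of constants in eq.\ \eqref{slow} gives $|q|\le C(h+K^2h^2)$.
Hence $|\rho|\le C_1h(1+K^2h)$, with $C_1$ independent of $K$. Taking $K=3C_1$ and
a sufficiently small $c_0\le K^{-2}$ proves the claim by continuity.

Now take a trajectory counted by $\mathcal N(\epsilon)$, and set $t_e=0$. Both it
and the trajectory $\bar\gamma$ of eq.\ \eqref{limit} have initial data
$O(\sqrt\epsilon)$, by Theorem \ref{law}(a) and eq.\ \eqref{limit}. Every vector
$y\ge0$ satisfies $|y|\le C\,\xi\cdot y$. We use this to verify eq.\ \eqref{cone}
three times.

First, $y=M\bar\gamma$ shows that $\bar\gamma$ satisfies eq.\ \eqref{cone}, so
$|\bar\gamma|\le Ch$ for $t\ge0$ while $h$ is small. Second, $y=M\bar\gamma-z$
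then gives eq.\ \eqref{cone} for $\rho$ at these times. Third, $y=-z$ gives eq.\
\eqref{cone} for negative times, back to the visit to $\{\sigma<-\delta\}$, by
Theorem \ref{noreturn}(a). If $Kc_0<\delta$, that visit cannot occur while
$h\le c_0$.

The trajectory therefore stays in a phase space ball of radius $Cc_0$ about the
saddle for $|t|\le\tau/2$, where $\tau=\lambda_1^{-1}\ln(c_0^2/\epsilon)$.

We apply the volume lemma of Bowen and Ruelle \cite{Bowen75} in the following
special case. Let a $C^2$ diffeomorphism have a hyperbolic fixed point with
unstable Jacobian $e^\Lambda$. For a sufficiently small ball about that point, the
points of the ball whose first $k$ iterates remain in it have volume at most
$Ce^{-k\Lambda}$. For the time-one map, with $c_0$ small, this and Liouville's
theorem give
\[
\mathcal N(\epsilon)\le Ce^{-\Lambda\tau}\le C\epsilon^{\Lambda/\lambda_1}.
\]

\subsection{Lower bound}

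Let $B_0=\{b_i(F)-b_i<\rho_i<-\delta\ \text{for all } i\}$ and $B_1=(L,L+1)^n$.
For large $\tau$, let $S_\tau$ be the set of initial conditions whose trajectories
run from $B_0$ to $B_1$ in time $\tau$ within $Q_F$. They have $\sigma(0)<-\delta$,
and they break up completely by Lemma \ref{arrive}. All constants below are
independent of $\tau$.

We first bound the energy on $S_\tau$. Put $I=|\rho|_M$. Where $I>0$, eq.\
\eqref{eom} and $|\dot I|\le|\dot\rho|_M$ give
\[
\ddot I\ge\rho\cdot g(\rho)/I>0 .
\]
Thus $I$ is bounded by its endpoint values, and $\rho$ stays in a fixed compact
subset of $Q_F$. On this set $\rho\cdot g/I\ge\lambda_1^2I-CI^2$, and
$\rho\cdot g/I$ is bounded away from zero outside any neighborhood of the origin.
For a large enough constant $\beta$ we therefore have
$\ddot I\ge\lambda_1^2(1-e^{-\beta I})/\beta$. It follows that $J=e^{\beta I}-1$
satisfies $\ddot J\ge\lambda_1^2J$ wherever $J>0$. The maximum principle gives
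\begin{equation}
|\rho(t)|\le C\big(e^{-\lambda_1t}+e^{-\lambda_1(\tau-t)}\big).
\label{decay}
\end{equation}
Evaluating $H$ at $t=\tau/2$, we find $H-E_*\le C_2e^{-\lambda_1\tau}$. Choose
$\tau$ so that the right side equals $\epsilon$.

Next we bound the volume of $S_\tau$. The $n$th exterior power of the linearized
flow at the saddle is diagonalizable, with largest growth rate $\Lambda$. By eq.\
\eqref{decay}, the coefficients of the variational equation along our trajectories
differ from those at the saddle by terms whose absolute values have bounded
integral. Gronwall's inequality in the exterior power then gives
\[
\left|\det\frac{\partial\rho(\tau)}{\partial p(0)}\right|\le Ce^{\Lambda\tau}.
\]
This determinant is the Jacobian of the map
$(\rho(0),p(0))\mapsto(\rho(0),\rho(\tau))$. By Lemma \ref{bvp}, the map takes
$S_\tau$ onto $B_0\times B_1$. Hence $\mathrm{vol}\,S_\tau\ge ce^{-\Lambda\tau}$.

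The image of $S_\tau$ after time $\tau$ has the same volume. Once a trajectory
meets this image it has $\dot r_1>u_1(r_1)$ forever, so it leaves $B_1$
permanently within a bounded time. Each trajectory therefore meets the image at a
bounded number of integer times. By Liouville's theorem,
\[
\mathcal N(\epsilon)\ge c\,\mathrm{vol}\,S_\tau\ge
c\,\epsilon^{\Lambda/\lambda_1}.
\]

\section{Proof of the rupture criterion}
\label{appspeed}

Constants here depend on the chain and on $E$, but not on the trajectory or the
time. In eq.\ \eqref{key} we have $u_j\le u_j(b_j)$ and
$V_j(b_j+\eta_j)\le V_j(\infty)$, and each $V_j$ is bounded below. It follows that
$|d|\le C$ and $V_j(r_j(\tau))\le C$. Since $\dot r(\tau)=\dot\gamma(\tau)+Gd$, we
obtain
\begin{equation}
\dot r_j(t)\ge-C,\qquad r_j(t)\ge r_j^{\min}>\ell_j\qquad(t\ge0).
\label{apriori}
\end{equation}

Call a bond \emph{fast} on $[s,t]\subset[0,\infty)$ if $\dot r_j\ge1$ throughout
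that interval. A fast bond transmits a bounded impulse:
\begin{equation}
\int_s^t|T_j|\,dt'\le\int_{r_j^{\min}}^\infty|V_j'(r)|\,dr<\infty .
\label{impulse}
\end{equation}

Let $S$ be a nonempty set of bonds that are fast on $[s,t]$. Suppose first that
all other bonds have $\dot r_l\le N$ at both $s$ and $t$. Using $p=M\dot r$,
$\dot p_j=f-T_j$, and eqs \eqref{apriori} and \eqref{impulse}, we find
\[
M_{SS}\left[\dot r_S(t)-\dot r_S(s)\right]=f\,(t-s)\one+O(1+N),
\]
where $M_{SS}$ is the principal submatrix on $S$. The last column of $M_{SS}$ is a
positive multiple of $\one$, so $M_{SS}^{-1}\one\ge0$. Therefore
\begin{equation}
\dot r_j(t)\ge\dot r_j(s)-C(1+N)\qquad(j\in S).
\label{basic}
\end{equation}

We now remove the condition on the other bonds. We claim that there are constants
$K_k\ge0$ such that, whenever a set $S$ of $k$ bonds is fast on $[s,t]$,
\begin{equation}
\dot r_j(t)\ge\dot r_j(s)-K_k\qquad(j\in S).
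\label{induct}
\end{equation}
For $k=n$ this is eq.\ \eqref{basic}. Assume the claim for $k+1$, and put
$N=K_{k+1}+2$. If all bonds outside $S$ have $\dot r_l<N$ throughout $[s,t]$, then
eq.\ \eqref{basic} applies.

Otherwise let $t'$ be the first time in $[s,t]$ at which some $l\notin S$ has
$\dot r_l\ge N$. Equation \eqref{basic} holds on $[s,t']$, trivially so if $t'=s$.
After $t'$, and for as long as $l$ is fast, the claim for $S\cup\{l\}$ gives
$\dot r_l\ge2$. By continuity $l$ is fast on all of $[t',t]$, and the claim for
$S\cup\{l\}$ applies there. This proves eq.\ \eqref{induct} with
$K_k=C(1+N)+K_{k+1}$.

Finally, take $v_E=K_1+2$. Once $\dot r_j>v_E$, eq.\ \eqref{induct} with
$S=\{j\}$ gives $\dot r_j>2$ for as long as $j$ is fast. So $j$ remains fast
forever, which proves Proposition \ref{rupture}.

\section{Two broken bonds below the index 2 saddles}
\label{appexample}

Take three unit masses and $f=1$, and measure each bond from its unstressed
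length. Set
\[
\omega=\frac{\sqrt5-1}2,\qquad \phi=2\pi-3\pi\omega=0.458\ldots,\qquad
R=\frac3{\sqrt5}\cos\phi=1.203\ldots
\]
For small $\zeta>0$, choose a potential satisfying (H) with $V(r)=r^2/2$ for
$r\le R$ and $V(\infty)-V(R)\le\zeta$. Then $a=1$ and $b>R$. The index $k$ saddles
have energy $E_0+k\Delta$, where $E_0$ is the energy of the minimum and
$\Delta\ge(R-1)^2/2>0.02$.

Start at $r=(1,1,b)$ with particle velocities $(0,0,0.1)$. The energy is
$E_0+\Delta+0.005<E_0+2\Delta$. We show that bonds 1 and 3 both break.

Consider first the limiting motion, in which bond 3 exerts no force and bond 1
exerts none once it reaches length $R$. Until then $\ddot r_1=r_2-r_1$ and
$\ddot r_2=r_1-2r_2$. With $\alpha_\pm=\frac3{2\sqrt5}\pm\frac12$, the solution is
\begin{subequations}
\begin{align}
r_1&=\alpha_+\cos\omega t-\alpha_-\cos(\omega+1)t,\\
r_2&=\tfrac12\big(1+\tfrac1{\sqrt5}\big)\cos\omega t
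+\tfrac12\big(1-\tfrac1{\sqrt5}\big)\cos(\omega+1)t .
\end{align}
\end{subequations}
In particular $|r_2|\le1$. At $t=3\pi$ these formulas give
\[
r_1=R,\qquad \dot r_1=\sin\phi>0.44,\qquad r_2=\frac{\cos\phi}{\sqrt5},\qquad
\dot r_2=0 .
\]

This is the first time that $r_1$ reaches $R$. Indeed, $r_1\ge R$ requires
$\cos\omega t\ge(R-\alpha_-)/\alpha_+>0.88>\cos\frac12$. On $[0,3\pi]$ this leaves
only $t<0.81$ or $t>3\pi-0.1$. In the first range $\cos(\omega+1)t>0$, so
$r_1<\alpha_+<R$. In the second range $r_1$ is increasing, because
$|\ddot r_1|\le2/\sqrt5<1$.

After $t=3\pi$, particles 1 and 2 form a free harmonic pair, and
\[
\dot r_1=\sin\phi+\frac{\cos\phi}{\sqrt{10}}\,\sin\big[\sqrt2\,(t-3\pi)\big]>0.15 .
\]
At all times $\ddot r_3=1+r_2\ge0$, so $\dot r_3\ge0.1$.

Now restore the true potential. While a bond longer than $R$ stretches at speed at
least $0.05$, it transmits a total impulse of at most $20\zeta$. Suppose that this
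speed bound has held so far for bond 3, and for bond 1 since it reached $R$. Up to
the moment when $r_1=R$, particles 1 and 2 obey the linear equations above with a
forcing of total impulse $O(\zeta)$. The crossing is transversal, so it occurs at
time $3\pi+O(\zeta)$, in a state within $O(\zeta)$ of the one computed. From then
on, the momentum of the pair and its vibrational amplitude change by $O(\zeta)$ in
total, and $\dot x_3=0.1+t+O(\zeta)$.

Hence $r_2<R$ and $\dot r_3\ge0.1-O(\zeta)$, while $\dot r_1\ge0.15-O(\zeta)$
after the crossing. For small $\zeta$ these bounds are stronger than the assumed
ones, so by continuity they hold for all time. Bonds 1 and 3 break, which proves
Proposition \ref{example}.

\end{document}
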